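\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\theoremstyle{plain}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\bight}{bight}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\K}{\mathbb K}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\ba}{\mathbf a}

\begin{document}

\title[Higher independence complexes of arbitrary graphs]{Stanley-Reisner ideals of higher independence complexes of arbitrary graphs}
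\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{connected ideals, Betti numbers, regularity, projective dimension, linear resolution, Cohen-Macaulay property}
\subjclass[2020]{05E40, 13F55, 13D02, 05C69}

\begin{abstract}
Let $J_t(G)$ be the ideal generated by the connected $t$-subsets of a graph $G$. We define a homological invariant $\rho(G)$, independent of $t$ and equal to $1$ exactly for chordal graphs, beyond which the formulas known for chordal graphs hold for every graph:
\[
\reg(R/J_t(G))=(t-1)\nu_t(G)\ \text{ if } t\ge\rho(G),\qquad
\pd(R/J_t(G))=\bight(J_t(G))\ \text{ if } t>\rho(G).
\]
For $t\geq \rho(G)$ we give a combinatorial formula for all multigraded Betti numbers. We also extend Fr\"oberg's theorem to all graphs and all degrees: a nonzero $J_t(G)$ has a linear resolution if and only if $\nu_t(G)=1$ and $t\ge\rho(G)$. For each $t\ge3$ linearity can depend on the characteristic, and a conjecture of Deshpande, Roy and Sawant is false. Finally, we determine explicitly the chordal graphs for which $J_t(G)$ is Cohen-Macaulay or Gorenstein, which solves two problems of Das, Roy and Saha.
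\end{abstract}

\maketitle

\section{Introduction}

Three classical results link chordal graphs with the homological algebra of edge ideals. By Fr\"oberg's theorem \cite{Fr}, the edge ideal $I(G)$ has a linear resolution exactly when the complement of $G$ is chordal. If $G$ itself is chordal, then the regularity of $R/I(G)$ is the induced matching number \cite{HVT}, and its projective dimension is the big height \cite{FVT,MV}. Lastly, Herzog, Hibi and Zheng \cite{HHZ} described all Cohen-Macaulay chordal graphs. Much work has gone into finding counterparts of these results in degrees greater than two.

A natural setting is given by the \emph{$t$-independence complex} $\Ind_t(G)$, whose faces are the vertex sets inducing no component with $t$ or more vertices. These complexes occur in the study of transversals in graphs \cite{ST}, of the homology of Artin groups \cite{PS}, and of domination \cite{DSS}. The Stanley-Reisner ideal $J_t(G)$ of $\Ind_t(G)$ is generated by the connected $t$-subsets of $G$. Thus $J_2(G)=I(G)$, and $J_3(G)$ is the $3$-path ideal.

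Das, Roy and Saha \cite{DRS} proved that a chordal graph satisfies
\begin{equation}\label{formulas}
\reg(R/J_t(G))=(t-1)\nu_t(G)\qquad\text{and}\qquad \pd(R/J_t(G))=\bight(J_t(G))
\end{equation}
for all $t\ge2$, where $\nu_t(G)$ is the $t$-induced matching number. They asked for other graphs satisfying \eqref{formulas}, and for the structure of the chordal graphs with $J_t(G)$ Cohen-Macaulay or Gorenstein.

The extension of Fr\"oberg's theorem has so far proceeded one class at a time. Linearity of $J_t(G)$ is known for co-chordal graphs \cite{DRSV}, for chordal graphs with $\nu_t(G)=1$ and gap-free graphs with no induced $K_{1,t}$ \cite{AJM}, and for several further families \cite{DeRS,GS}. The general problem is posed for $t=3$ in \cite[Question 5.11]{DRSpath}, and a characteristic-free answer for all $t$ is conjectured in \cite[Conjecture 1.3]{DeRS}.

In this article we treat all graphs at once. For $W\subseteq V(G)$, consider the simplicial complex
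\[
\Gamma(W)=\{W\setminus C \mid C\text{ is a connected dominating set of }G[W]\},
\]
which is void if $G[W]$ is not connected. The \emph{threshold} of $G$ over the field $\K$ is
\[
\rho(G)=\max\{|W|-i\mid W\subseteq V(G),\ \widetilde H_{i-1}(\Gamma(W);\K)\neq0\}.
\]
This number does not involve $t$, and it equals $1$ exactly when $G$ is chordal. Our first result determines the entire Betti table as soon as $t$ reaches the threshold.

\begin{introthm}{\ref{betti main}}
For every graph $G$ and every $t\ge2$,
\[
(t-1)\nu_t(G)\le \reg(R/J_t(G))\le(\max\{t,\rho(G)\}-1)\,\nu_t(G).
\]
If $t\ge\rho(G)$, then $\beta_{i,W}(R/J_t(G))=0$ unless $|W|-i=k(t-1)$ for some integer $k\geq0$, and in that case
\[
\beta_{i,W}(R/J_t(G))=\sum_D(-1)^{|D|-kt}.
\]
Here $D$ runs over the dominating sets of $G[W]$ that induce exactly $k$ components, each with at least $t$ vertices.
\end{introthm}

The range is exact for \emph{every} graph with $\rho(G)\ge4$: the vanishing statement fails at $t=\rho(G)-1$ (Proposition \ref{sharp}). The second formula in \eqref{formulas} holds from the next value of $t$ on.

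\begin{introthm}{\ref{pd main}}
If $t>\rho(G)$, then $\pd(R/J_t(G))=\bight(J_t(G))$. In particular, $J_t(G)$ is then Cohen-Macaulay if and only if it is unmixed.
\end{introthm}

The main theorems of \cite{DRS} follow from the case $\rho(G)=1$. We bound $\rho(G)$ combinatorially in many other cases. For instance, if the longest hole of $G$ has length $\ell$, then \eqref{formulas} holds for $t\ge\ell-1$ when $G$ is outerplanar, and for $t\ge d^{\lfloor \ell/2\rfloor}$ when $G$ has maximum degree $d$. Almost all graphs on $n$ vertices satisfy $\rho(G)\le 6\log_2n+1$.

The same invariant decides linearity, with no restriction on $G$ or $t$.

\begin{introthm}{\ref{froberg}}
Suppose that $J_t(G)\ne0$. Then $J_t(G)$ has a linear resolution if and only if $\nu_t(G)=1$ and $t\ge\rho(G)$. More precisely, if $\nu_t(G)=1$, then $\reg(J_t(G))=\max\{t,\rho(G)\}$.
\end{introthm}

It follows that linearity passes from $J_t(G)$ to $J_{t+1}(G)$, and that $\reg(J_t(G))=\max\{t,\reg(I(G))\}$ for gap-free graphs. The criterion involves homology, and some dependence on the field is unavoidable: for each $t\ge3$ we give a graph for which linearity depends on the characteristic. We also show that the conjecture of \cite{DeRS} fails even for ideals that are linear over every field.

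Our last result extends the Herzog-Hibi-Zheng classification. A \emph{$t$-whisker} is a path on $t$ vertices or, when $t=3$, any graph obtained from a complete graph on at least three vertices by deleting one edge. Its two simplicial vertices are its \emph{ends}. A graph is \emph{$t$-whiskered} if its vertex set can be partitioned into induced $t$-whiskers, each with one end chosen as its \emph{root}, so that every edge between different whiskers joins two roots.

\begin{introthm}{\ref{CM main}}
Let $t\ge3$, and let $G$ be a connected chordal graph with at least $t$ vertices. Then $J_t(G)$ is Cohen-Macaulay if and only if either every $t$-subset of $V(G)$ is connected or $G$ is $t$-whiskered. It is Gorenstein if and only if $|V(G)|=t$.
\end{introthm}

For path ideals of trees, classifications by attached paths appear in \cite{CGMPP,DRSpath}.

Our main tool is a resolution of $R/J_t(G)$ by exterior powers of a module that records the large components of induced subgraphs. We control these powers by a tensor product estimate, which adapts Herzog's proof \cite{He} of an inequality of Kalai and Meshulam \cite{KM}. Connections between domination and the homology of independence complexes were found earlier in \cite{Me,DSS}.

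Section \ref{prel} fixes notation. Section \ref{sec threshold} introduces the modules of components and estimates the threshold. Section \ref{sec reg} deals with Betti numbers, regularity and linearity, and Section \ref{sec pd} with projective dimension and the Cohen-Macaulay property. Section \ref{sec remarks} contains remarks on other hypergraphs and two questions.

\section{Preliminaries}\label{prel}

\subsection{Graphs:} Throughout, $G$ is a finite simple graph on a nonempty vertex set $V$. A set $A\subseteq V$ is \emph{connected} if it is nonempty and $G[A]$ is connected. The \emph{components} of $A$ are the vertex sets of the components of $G[A]$. We write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and put $N[A]=A\cup N(A)$ and $N_U(A)=N(A)\cap U$. A subset $A\subseteq W$ \emph{dominates} $W$ if $W\subseteq N[A]$. We abbreviate $A\cup\{v\}$ and $A\setminus\{v\}$ to $A+v$ and $A-v$.

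Two sets are \emph{separated} if they are disjoint and no edge joins them. The number $\nu_t(G)$ is the largest size of a family of pairwise separated connected $t$-sets. A connected set has connected subsets of every smaller positive size, so $\nu_{t+1}(G)\le\nu_t(G)$. The graph $G$ is \emph{gap-free} if $\nu_2(G)\le1$.

A \emph{hole} is an induced cycle of length at least four, and $G$ is \emph{chordal} if it has no hole. A vertex is \emph{simplicial} if its neighbors form a clique. By Dirac's theorem \cite{Di}, a chordal graph that is not complete has two nonadjacent simplicial vertices.

\subsection{The ideals $J_t(G)$:} Let $R=\K[x_v\mid v\in V]$. For $t\geq2$, the ideal $J_t(G)$ is generated by the monomials $\prod_{v\in C}x_v$ with $C$ connected and $|C|=t$. Its minimal primes correspond to the complements of the facets of $\Ind_t(G)$. Hence $\bight(J_t(G))$ is the largest size of such a complement, and $J_t(G)$ is unmixed exactly when all facets have the same size. We use the standard inequalities (see \cite{MV} and \cite[Section 2]{DRS})
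\begin{equation}\label{lower}
\reg(R/J_t(G))\ge(t-1)\nu_t(G),\qquad \pd(R/J_t(G))\ge\bight(J_t(G)).
\end{equation}

\subsection{Square-free modules:} Following Yanagawa \cite{Ya}, a \emph{square-free module} $M$ is given by finite-dimensional vector spaces $M(A)$ for $A\subseteq V$, together with maps $M(A)\to M(B)$ for $A\subseteq B$ that form a functor. It is an $\mathbb N^V$-graded $R$-module whose component in a degree with support $A$ is $M(A)$, and exactness can be checked at each $A$. The free module $P_S$ with one generator in degree $S\subseteq V$ has $P_S(A)=\K$ if $S\subseteq A$, and $P_S(A)=0$ otherwise. The terms of the minimal free resolution of a square-free module are sums of modules $P_S$.

Order $V$ linearly. For $W\subseteq V$, let $\CC_W(M)$ be the cochain complex with
\[
\CC^j_W(M)=\bigoplus_{A\subseteq W,\ |A|=j}M(A),
\]
whose differential is the sum of the maps $M(A)\to M(A+v)$ with signs $(-1)^{|\{a\in A\,\mid\, a<v\}|}$. Denote its cohomology by $H_W^j(M)$. Up to signs and indexing, $\CC_W(M)$ is the degree $W$ part of the Koszul complex of $M$. Therefore
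\begin{equation}\label{koszul}
\beta_{i,W}(M)=\dim H_W^{|W|-i}(M),\qquad \reg(M)=\max\{j\mid H^j_W(M)\ne0\text{ for some }W\}.
\end{equation}
For $M=R/J_t(G)$ we have $H^j_W(M)=\widetilde H^{j-1}(\Ind_t(G[W]);\K)$, and \eqref{koszul} is Hochster's formula. For $U\subseteq W$, the projection $\CC_W(M)\to\CC_U(M)$ is a map of complexes, natural in $M$. We call it \emph{restriction}.

Define the pointwise tensor product by $(M\odot M')(A)=M(A)\otimes_\K M'(A)$.

\begin{lemma}[cf.\ \cite{He,KM}]\label{tensor}
$\reg(M\odot M')\le\reg(M)+\reg(M')$.
\end{lemma}
\begin{proof}
Let $F$ and $F'$ be the minimal free resolutions of $M$ and $M'$. Since $P_S\odot P_T=P_{S\cup T}$, the total complex of $F\odot F'$ consists of free modules. By the K\"unneth formula at each $A$, it resolves $M\odot M'$. If $P_S$ occurs in $F_i$ and $P_T$ occurs in $F'_{j}$, then $|S\cup T|\le i+j+\reg(M)+\reg(M')$.
\end{proof}

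\section{Modules of Components and the Threshold}\label{sec threshold}

Let $\ba=(a_1,\dots,a_k)$ be a tuple of positive integers. Let $L_\ba(A)$ be the vector space with basis the tuples $(C_1,\dots,C_k)$ of distinct components of $A$ such that $|C_i|\ge a_i$ for all $i$. For $A\subseteq B$, send such a tuple to the tuple of components of $B$ containing its entries if these are distinct, and to $0$ otherwise. This defines a square-free module $L_\ba$. We write $L_a$ when $\ba=(a)$, and $L_{t^k}$ when $\ba$ consists of $k$ copies of $t$.

For fixed $t$, we also define
\[
M_k(A)=\textstyle\bigwedge^kL_t(A).
\]
Thus $M_0=L_{t^0}=R$ and $M_1=L_t$. The symmetric group $\mathfrak S_k$ permutes the basis of $L_{t^k}(A)$ freely, and in every characteristic
\begin{equation}\label{sign}
M_k\cong L_{t^k}\otimes_{\K\mathfrak S_k}\mathrm{sgn}.
\end{equation}

Let $M$ be $L_\ba$ or $M_k$. A basis element of $\CC_W(M)$ is given by a set $A\subseteq W$ and $k$ of its components. Write $C$ for the union of these components. If $C$ dominates $W$, then $A=C$. The basis elements with this property span a subcomplex $\DD_W(M)$.

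\begin{lemma}\label{dominating}
The inclusion $\DD_W(M)\subseteq\CC_W(M)$ induces an isomorphism on cohomology.
\end{lemma}
\begin{proof}
The differential never decreases $|C|$, so we may filter the quotient complex by $|C|$. Once the $k$ components are fixed, the possible sets $A$ are $C\cup Z$ with $Z\subseteq W\setminus N[C]$. Adding a vertex of $N(C)$ either enlarges $C$ or gives $0$. Hence the associated graded complex is, up to shifts and signs, a direct sum of augmented cochain complexes of simplices on the nonempty sets $W\setminus N[C]$. These are acyclic.
\end{proof}

\begin{corollary}\label{truncation}
We have $\beta_{i,W}(L_1)=\dim\widetilde H_{i-1}(\Gamma(W);\K)$, and so $\rho(G)=\reg(L_1)$. Moreover, $H^j_W(L_a)\cong H^j_W(L_1)$ for $j>a$. If $L_a\neq0$, then $\reg(L_a)=\max\{a,\rho(G)\}$.
\end{corollary}
\begin{proof}
The basis of $\DD^j_W(L_1)$ consists of the connected $j$-sets dominating $W$. Taking complements in $W$ identifies $\DD_W(L_1)$, up to signs, with the augmented chain complex of $\Gamma(W)$. The complex $\DD_W(L_a)$ is the part of $\DD_W(L_1)$ in degrees at least $a$. Finally, $H^a_W(L_a)=\K$ when $W$ is a connected $a$-set.
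\end{proof}

The sets $W$ that contribute to $\rho(G)$ are strongly restricted.

\begin{proposition}\label{holes}
Suppose that $\beta_{i,W}(L_1)\ne0$.
\begin{enumerate}
\item[(i)] Any two nonadjacent vertices of $W$ lie on a common hole of $G[W]$.
\item[(ii)] If $i\le1$, then $|W|=i+1$. If $i=2$, then $G[W]$ is a cycle.
\end{enumerate}
\end{proposition}
\begin{proof}
Note that $L_1(A)=H_0(G[A];\K)$.

(i) Let $a,b\in W$ be nonadjacent and on no common hole of $G[W]$. Filter $\CC_W(L_1)$ by $|A\setminus\{a,b\}|$. The associated graded complex is the sum, over $B\subseteq W\setminus\{a,b\}$, of the complexes
\[
0\to L_1(B)\to L_1(B+a)\oplus L_1(B+b)\to L_1(B+a+b)\to0.
\]
By the Mayer-Vietoris sequence, each is exact except possibly at $L_1(B)$. Suppose that $B$ has $c$ components, of which $p$ contain a neighbor of $a$ and $q$ contain a neighbor of $b$. At most one component contains neighbors of both, since shortest paths from $a$ to $b$ through two such components would form a hole. Hence $B+a$, $B+b$ and $B+a+b$ have $c-p+1$, $c-q+1$ and $c-p-q+2$ components, respectively. The displayed complex thus has Euler characteristic zero, so it is exact. Therefore $\CC_W(L_1)$ is acyclic, a contradiction.

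(ii) The cycle space of a graph is spanned by its induced cycles. So a free resolution of $L_1$ begins with $\bigoplus_ZP_Z\to\bigoplus_eP_e\to\bigoplus_vP_{\{v\}}$, where the sums run over the induced cycles, the edges and the vertices of $G$.
\end{proof}

\begin{corollary}\label{estimates}
Let $\ell$ be the length of a longest hole of $G$, with $\ell=3$ if $G$ is chordal. The following hold over every field.
\begin{enumerate}
\item[(i)] $\rho(G)\ge\ell-2$, with equality for chordal graphs and for cycles. In particular, $\rho(G)=1$ if and only if $G$ is chordal.
\item[(ii)] If $G$ is obtained by gluing $G_1$ and $G_2$ along a possibly empty clique, then $\rho(G)=\max\{\rho(G_1),\rho(G_2)\}$. In particular, $\rho(G)=\ell-2$ if $G$ is outerplanar.
\item[(iii)] If $G$ has maximum degree at most $d$, where $d\ge2$, then $\rho(G)<d^{\lfloor\ell/2\rfloor}$.
\end{enumerate}
\end{corollary}
\begin{proof}
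If $W$ is a clique, then $\Gamma(W)$ is the boundary of a simplex, and $W$ contributes $1$ to the maximum defining $\rho(G)$. If $G[W]$ is a hole, then $\Gamma(W)$ is a circle, and $W$ contributes $|W|-2$. By Proposition \ref{holes}(i), no other sets contribute in a chordal graph or a cycle. This proves (i).

No hole contains vertices from both sides of a separating clique. So in (ii) every contributing set lies in $G_1$ or in $G_2$. Outerplanar graphs are built from vertices, edges and cycles by such gluings.

In (iii), a contributing set $W$ that is not a clique induces a graph of diameter at most $m=\lfloor\ell/2\rfloor$. Hence $|W|\le1+d\sum_{j<m}(d-1)^j\le1+d^m$. Also $|W|\geq4$, so $i\ge2$ by Proposition \ref{holes}(ii).
\end{proof}

\section{Betti Numbers, Regularity and Linearity}\label{sec reg}

From now on we write $\rho=\rho(G)$. The threshold is defined using one component at a time. The next proposition shows that it controls any number of components.

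\begin{proposition}\label{powers}
We have $\reg(L_\ba)\le\sum_{i=1}^k\max\{a_i,\rho\}$ and $\reg(M_k)\le k\max\{t,\rho\}$.
\end{proposition}
\begin{proof}
We prove the first inequality by induction on $k$. It is clear for $k=0$ and follows from Corollary \ref{truncation} for $k=1$. Let $k\ge2$ and $\ba'=(a_1,\dots,a_{k-1})$. Define a surjection $L_{\ba'}\odot L_{a_k}\to L_\ba$ by sending $(C_1,\dots,C_{k-1})\otimes C$ to $(C_1,\dots,C_{k-1},C)$ if $C$ differs from every $C_i$, and to $0$ otherwise. For each $i<k$, the basis elements with $C=C_i$ span a submodule isomorphic to $L_{\ba(i)}$, where $\ba(i)$ is obtained from $\ba'$ by replacing $a_i$ with $\max\{a_i,a_k\}$. We obtain an exact sequence
\[
0\to\bigoplus_{i<k}L_{\ba(i)}\to L_{\ba'}\odot L_{a_k}\to L_\ba\to0.
\]
By induction and Lemma \ref{tensor}, the first two modules have regularity at most $\sum_i\max\{a_i,\rho\}$. Hence so does the third.

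Now put $m=k\max\{t,\rho\}$. The complex $\CC_W(L_{t^k})$ is a bounded complex of free $\K\mathfrak S_k$-modules, and it is exact in degrees greater than $m$. Let $Z^j$ denote its module of $j$-cocycles. Descending induction on $j\ge m$ shows that $0\to Z^j\to\CC^j_W(L_{t^k})\to Z^{j+1}\to0$ is split exact and that $Z^j$ is projective. So the complex is, over $\K\mathfrak S_k$, the direct sum of a contractible complex and a complex concentrated in degrees at most $m$. By \eqref{sign}, the same is true of $\CC_W(M_k)$ over $\K$.
\end{proof}

\begin{lemma}\label{resolution}
With $\nu=\nu_t(G)$, there is an exact sequence
\[
0\to M_\nu\to\dots\to M_1\to M_0\to R/J_t(G)\to0.
\]
\end{lemma}
\begin{proof}
Let $\varepsilon\colon L_t(A)\to\K$ send each component to $1$. This map is natural in $A$, so the Koszul complexes of the forms $\varepsilon$ define a complex $M_\bullet$ of square-free modules. If $A\notin\Ind_t(G)$, then $\varepsilon\ne0$ and $M_\bullet(A)$ is exact. If $A\in\Ind_t(G)$, then $L_t(A)=0$ and only $M_0(A)=\K$ is nonzero. Thus $M_\bullet$ resolves $R/J_t(G)$. Finally $\dim L_t(A)\le\nu$ for all $A$, so $M_k=0$ for $k>\nu$.
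\end{proof}

We can now prove the first main theorem.

\begin{theorem}\label{betti main}
For every graph $G$ and every $t\ge2$,
\[
(t-1)\nu_t(G)\le \reg(R/J_t(G))\le(\max\{t,\rho(G)\}-1)\,\nu_t(G).
\]
If $t\ge\rho(G)$, then $\beta_{i,W}(R/J_t(G))=0$ unless $|W|-i=k(t-1)$ for some integer $k\geq0$, and in that case
\[
\beta_{i,W}(R/J_t(G))=\sum_D(-1)^{|D|-kt}.
\]
Here $D$ runs over the dominating sets of $G[W]$ that induce exactly $k$ components, each with at least $t$ vertices.
\end{theorem}
\begin{proof}
By Lemma \ref{resolution}, the finite double complex $\CC_W(M_\bullet)$ gives a spectral sequence
\begin{equation}\label{ss}
E_1^{-k,j}=H^j_W(M_k)\ \Longrightarrow\ H_W^{j-k}(R/J_t(G)).
\end{equation}
Its differentials decrease $k$ and raise the total degree $j-k$ by one. We have $M_k(A)=0$ for $|A|<kt$. Together with Proposition \ref{powers}, this shows that $E_1^{-k,j}$ vanishes unless
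\[
0\le k\le\nu_t(G)\qquad\text{and}\qquad kt\le j\le k\max\{t,\rho\}.
\]
The upper bound on the regularity follows from \eqref{koszul}, and the lower bound is \eqref{lower}.

Suppose that $t\ge\rho$. Then the terms with a given $k$ are concentrated in total degree $k(t-1)$, which increases strictly with $k$. So all differentials vanish. Hence $H_W^{p}(R/J_t(G))=0$ unless $t-1$ divides $p$, and
\begin{equation}\label{strand}
H_W^{k(t-1)}(R/J_t(G))\cong H^{kt}_W(M_k).
\end{equation}
The right side is the only cohomology of $\DD_W(M_k)$, so its dimension is $(-1)^{kt}$ times the Euler characteristic. The complex $\DD_W(M_k)$ has one basis element, of degree $|D|$, for each set $D$ in the statement.
\end{proof}

\begin{proposition}\label{sharp}
If $\rho(G)\ge4$ and $t=\rho(G)-1$, then $\beta_{i,W}(R/J_t(G))\ne0$ for some $i$ and $W$ such that $t-1$ does not divide $|W|-i$.
\end{proposition}
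\begin{proof}
By Corollary \ref{truncation}, there is a set $W$ with $H^{t+1}_W(M_1)\ne0$. This term of \eqref{ss} has total degree $t$. The terms with $k=0$ vanish because $W\neq\emptyset$. The terms with $k\ge2$ have total degree at least $2(t-1)>t-1$. So no nonzero differential leaves or enters this term, and $H^t_W(R/J_t(G))\ne0$. Since $t\ge3$, the number $t-1$ does not divide $t$.
\end{proof}

For chordal graphs, the next statement is due to Deshpande, Shukla and Singh \cite{DSS}.

\begin{corollary}\label{wedge}
If $t\ge4$ and $t\ge\rho(G)$ over every field, then $\Ind_t(G)$ is contractible or homotopy equivalent to a wedge of spheres with dimensions of the form $k(t-1)-1$.
\end{corollary}
\begin{proof}
For $k\geq1$, let $U$ range over the unions of $k$ pairwise separated connected $t$-sets. Each $\Ind_t(G[U])$ is a join of boundaries of simplices, hence a sphere of dimension $k(t-1)-1$. The complex $\CC_V(M_k)$ starts in degree $kt$ with $\bigoplus_UM_k(U)$, so the restriction $H^{kt}_V(M_k)\to\bigoplus_UH^{kt}_U(M_k)$ is injective. The isomorphism \eqref{strand} commutes with restriction. Dually, these spheres span the reduced homology of $\Ind_t(G)$ over every field.

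By Theorem \ref{betti main}, the Betti numbers do not depend on the field. So the reduced integral homology is free, and the spheres generate it because they span it modulo every prime. Since $t\ge4$, the complex contains the full $2$-skeleton on $V$ and is simply connected. The Hurewicz maps are onto, so there is a map from a wedge of spheres that induces an isomorphism on homology. By Whitehead's theorem it is a homotopy equivalence.
\end{proof}

We turn to linear resolutions.

\begin{theorem}\label{froberg}
Suppose that $J_t(G)\ne0$. Then $J_t(G)$ has a linear resolution if and only if $\nu_t(G)=1$ and $t\ge\rho(G)$. More precisely, if $\nu_t(G)=1$, then $\reg(J_t(G))=\max\{t,\rho(G)\}$.
\end{theorem}
\begin{proof}
If $\nu_t(G)\ge2$, then the resolution is not linear by \eqref{lower}. If $\nu_t(G)=1$, then Lemma \ref{resolution} gives $J_t(G)\cong L_t$, and Corollary \ref{truncation} applies.
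\end{proof}

\begin{remark}
When $\nu_t(G)=1$, the proof determines all nonlinear Betti numbers:
\[
\beta_{i,W}(J_t(G))=\dim\widetilde H_{i-1}(\Gamma(W);\K)\qquad\text{whenever }|W|-i>t.
\]
By Proposition \ref{holes}(ii), the first syzygies of $J_t(G)$ are then always linear. The second syzygies are linear exactly when $G$ has no hole of length greater than $t+2$.
\end{remark}

\begin{corollary}\label{linear cor}
Regard the zero ideal as having a linear resolution.
\begin{enumerate}
\item[(i)] If $J_t(G)$ has a linear resolution, then so does $J_{s}(G)$ for all $s\ge t$.
\item[(ii)] If $G$ is gap-free and $J_t(G)\ne0$, then $\reg(J_t(G))=\max\{t,\reg(I(G))\}$.
\item[(iii)] If $m\ge2$ and $G$ has no two separated $m$-sets, then $\rho(G)\le3m-2$, and $J_t(G)$ has a linear resolution for all $t\ge3m-2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (i) and (ii) follow from Theorem \ref{froberg}, since $\nu_t(G)$ does not increase with $t$. In (iii) we have $\nu_m(G)\le1$. If $\nu_m(G)=0$, then all connected sets have fewer than $m$ vertices, and $\rho<m$. Suppose that $\nu_m(G)=1$. A face of $\Ind_m(G)$ with at least $3m-2$ vertices would contain a union of components of size between $m$ and $2m-2$, separated from at least $m$ other vertices. So all faces have at most $3m-3$ vertices. By \eqref{koszul}, $\rho\le\reg(J_m(G))\le3m-2$.
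\end{proof}

For $m=\lceil2\log_2n\rceil$, a uniformly random graph on $n$ vertices has two separated $m$-sets with probability at most $\binom nm^22^{-m^2}\le (m!)^{-2}$. Hence, for almost all graphs, $\rho(G)\le 6\log_2n+1$ and $J_t(G)$ is linear for every $t\ge6\log_2n+1$. In the other direction, gap-free graphs have unbounded regularity \cite{CKV}. So by (ii), for every $t$ there is a gap-free graph whose ideal $J_t(G)$ is not linear.

We now show that linearity can encode the top homology of an arbitrary pure complex. Let $t\ge3$, and let $\Delta$ be a pure simplicial complex of dimension $t-1$ with vertex set $X$ and set of facets $Y$. Let $G_\Delta$ be the graph on $X\sqcup Y$ in which $X$ and $Y$ are cliques, and $v\in X$ is adjacent to $\sigma\in Y$ exactly when $v\notin\sigma$. A reduction with a similar purpose, for square-free powers of edge ideals, appears in \cite{NQT}.

\begin{proposition}\label{universal}
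The ideal $J_t(G_\Delta)$ has a linear resolution if and only if $H_{t-1}(\Delta;\K)=0$.
\end{proposition}
\begin{proof}
The nonempty disconnected sets of $G_\Delta$ are the sets $A\cup B$ with $\emptyset\ne A\subseteq X$, $\emptyset\ne B\subseteq Y$ and $A\subseteq\sigma$ for all $\sigma\in B$. Any $t$ vertices of $\Delta$ lie in at most one facet, so $\nu_t(G_\Delta)=1$.

Let $T$ be the kernel of the surjection from $L_1$ onto the ideal $\langle x_v\mid v\in X\sqcup Y\rangle$ that sends each component to $1$. This ideal has regularity $1$, so $H^j_W(L_1)\cong H^j_W(T)$ for $j\ge3$. The complex $\CC_W(T)$ has one basis element for each set $A\cup B\subseteq W$ as above. It is the cellular cochain complex, shifted by $2$, of the complex whose cells are the products of the simplices on $A$ and on $B$. Projection to the first factor maps this complex onto the subcomplex $\Delta(W)\subseteq\Delta$ generated by the sets $\sigma\cap W$ with $\sigma\in W\cap Y$. The fibers are simplices, so the projection is a homotopy equivalence, as in Dowker's theorem \cite{Do}.

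Thus $H^j_W(L_1)\cong H^{j-2}(\Delta(W);\K)$ for $j\ge3$. It follows that $\rho(G_\Delta)\le t$ if and only if $H_{t-1}(\Delta(W);\K)=0$ for all $W$. These groups embed in $H_{t-1}(\Delta;\K)$, and $\Delta(X\sqcup Y)=\Delta$. Now apply Theorem \ref{froberg}.
\end{proof}

\begin{example}
Let $\Delta$ be the $(t-3)$-fold suspension of the six-vertex triangulation of $\mathbb{RP}^2$. Then $J_t(G_\Delta)$ is linear if and only if $\operatorname{char}\K\ne2$. For $t=3$, the graph has $16$ vertices.
\end{example}

\begin{example}
Conjecture 1.3 of \cite{DeRS} says that $J_t(G)$ is linear exactly when the clutter of disconnected $t$-sets is chordal in the sense of \cite{BYZ}. For $t=3$, chordality means that $\Ind_3(G)$ can be reduced to its $1$-skeleton by steps of the following kind: choose an edge that is properly contained in a unique facet, and delete all faces properly containing it. Such a step is a collapse followed by the addition of an edge, so up to homotopy it wedges on a circle. Chordality therefore forces $\pi_1(\Ind_3(G))$ to embed in a free group.

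Let $\Delta$ triangulate the presentation complex of the binary icosahedral group $\langle a,b\mid a^3=b^5=(ab)^2\rangle$. It is acyclic over $\mathbb Z$, so $J_3(G_\Delta)$ is linear over every field. In $\Ind_3(G_\Delta)$, an edge $\{\sigma,\sigma'\}\subseteq Y$ lies in the unique facet $\{\sigma,\sigma'\}\cup(\sigma\cap\sigma')$. Collapse all such edges with $\sigma\cap\sigma'\neq\emptyset$. What remains is $\Delta$, with each triangle subdivided from its center, together with some additional edges. So $\pi_1(\Ind_3(G_\Delta))$ contains a group of order $120$. The conjecture thus fails even if linearity is required over all fields.
\end{example}

\section{Projective Dimension and the Cohen-Macaulay Property}\label{sec pd}

When $t>\rho$, a nonzero Betti number produces a small facet. We find it by shrinking the components one at a time.

\begin{lemma}\label{shrink}
Let $t>\rho(G)$. If $H^{kt}_W(L_{t^k})\ne0$, then $W$ is dominated by a union of $k$ pairwise separated connected $(t-1)$-subsets of $W$.
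\end{lemma}
\begin{proof}
We use induction on $k$. If $k=0$, then $W=\emptyset$. For $k\ge1$, let $\ba=(t-1,t,\dots,t)$ have length $k$, and define $Q$ by the exact sequence
\[
0\to\DD_W(L_{t^k})\to\DD_W(L_\ba)\to Q\to0.
\]
A basis of $Q$ consists of the dominating tuples whose first entry $C$ has exactly $t-1$ vertices. The other entries lie in $W\setminus N[C]$ and dominate that set. Adding a vertex of $N(C)$ gives zero in $Q$. Hence, up to signs, $Q$ is the direct sum of the complexes $\DD_{W\setminus N[C]}(L_{t^{k-1}})$ with degrees raised by $t-1$, where $C$ runs over the connected $(t-1)$-subsets of $W$.

Since $t-1\ge\rho$, Proposition \ref{powers} gives $H^{kt}_W(L_\ba)=0$. So $H^{kt-1}(Q)$ maps onto $H^{kt}_W(L_{t^k})$. Therefore $H^{(k-1)t}_{W\setminus N[C]}(L_{t^{k-1}})\ne0$ for some $C$. Apply the induction hypothesis to $W\setminus N[C]$ and add $C$ to the resulting family.
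\end{proof}

\begin{theorem}\label{pd main}
If $t>\rho(G)$, then $\pd(R/J_t(G))=\bight(J_t(G))$. In particular, $J_t(G)$ is then Cohen-Macaulay if and only if it is unmixed.
\end{theorem}
\begin{proof}
Suppose that $\beta_{i,W}(R/J_t(G))\ne0$. By Theorem \ref{betti main} and \eqref{strand}, we have $|W|-i=k(t-1)$ and $H^{kt}_W(M_k)\ne0$ for some $k$. The complexes $\CC_W(L_{t^k})$ and $\CC_W(M_k)$ have cohomology only in degree $kt$, and the Euler characteristic of the first is $k!$ times that of the second. Hence $H^{kt}_W(L_{t^k})\ne0$.

Let $F$ be the union given by Lemma \ref{shrink}. It is a face of $\Ind_t(G)$, and adding any vertex of $W\setminus F$ creates a component with at least $t$ vertices. A facet containing $F$ therefore misses the $i$ vertices of $W\setminus F$, so $\bight(J_t(G))\ge i$. Together with \eqref{lower}, this proves the formula. The last statement follows from the Auslander-Buchsbaum formula.
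\end{proof}

\begin{example}\label{cycles}
Let $G$ be the cycle of length $n\ge5$, so that $\rho=n-2$. For $t=\rho-1$ we have $\nu_t(G)=1$, and Theorem \ref{froberg} gives $\reg(R/J_t(G))=t>(t-1)\nu_t(G)$. For $t=\rho$ we have $J_t(G)\cong L_t$, and $H^t_V(L_t)$ maps onto $H^t_V(L_1)\ne0$. So $\pd(R/J_t(G))\ge3$. However, the complement of any two nonadjacent vertices is a face, so $\bight(J_t(G))\le2$. Thus neither formula in \eqref{formulas} extends to a larger range in general.
\end{example}

Combining this example with Corollary \ref{estimates}(iii) and Theorems \ref{betti main} and \ref{pd main} gives the following.

\begin{corollary}
For a class of graphs of bounded degree that is closed under induced subgraphs, the following are equivalent.
\begin{enumerate}
\item[(i)] The holes of its members have bounded length.
\item[(ii)] For all large $t$, every member satisfies $\reg(R/J_t(G))=(t-1)\nu_t(G)$.
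\item[(iii)] For all large $t$, every member satisfies $\pd(R/J_t(G))=\bight(J_t(G))$.
\end{enumerate}
\end{corollary}

We now classify the Cohen-Macaulay chordal graphs. The ring $R/J_t(G)$ is the tensor product of the corresponding rings of the components of $G$, and components with fewer than $t$ vertices give polynomial rings. So it suffices to consider connected graphs with at least $t$ vertices.

\medskip
\noindent\textbf{Notation:} For the rest of this section, $t\ge3$ and $r=t-1$. Faces and facets are those of $\Ind_t(G)$. For $U\subseteq V$, let $\alpha(U)$ be the largest size of a face contained in $U$. Call $U$ \emph{$t$-complete} if $|U|\ge t$ and all its $t$-subsets are connected, that is, if $|U|>\alpha(U)=r$. A $t$-whisker is $t$-complete. Its ends are nonadjacent, and each end is nonadjacent to exactly $r-1$ other vertices of the whisker.

\begin{lemma}\label{whiskered pure}
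If $G$ is $t$-whiskered, then every facet has exactly $r$ vertices in each whisker.
\end{lemma}
\begin{proof}
A face $F$ has at most $r$ vertices in a whisker $U$. Suppose that it has fewer. If $U$ is a path, then $F$ misses at least two of its vertices, and the missing vertex farthest from the root can be added to $F$. Otherwise $t=3$ and $|F\cap U|\le1$. If $F$ contains the root, then the other end can be added. If not, any further vertex of $U$ other than the root can be added.
\end{proof}

\begin{lemma}\label{recognize}
Let $U$ be a $t$-complete set in a chordal graph, and let $b\in U$. Suppose that $|U\setminus N(B)|\ge r$ for every connected set $B\subseteq U$ with $b\in B$ and $|B|\le r-1$. Then $G[U]$ is a $t$-whisker with end $b$.
\end{lemma}
\begin{proof}
Put $h=|U|-r$. If $B\subseteq U$ is connected and $|B|\le r$, then $|U\setminus N(B)|\le r$, since otherwise this set would contain a disconnected $t$-set. Thus $|N_U(B)|\ge h$. If $b\in B$, then equality holds, by hypothesis when $|B|<r$ and trivially when $|B|=r$.

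Let $r=2$. The complement of $G[U]$ is a matching, and by chordality it has at most one edge. Since $b$ is nonadjacent to exactly one other vertex of $U$, we are done.

Let $r\ge3$. Apply the equality to the sets $\{b\}$, $\{b,u\}$ and $\{b,u,u'\}$ with $u,u'\in N_U(b)$. It shows that each $u\in N_U(b)$ has exactly one neighbor in $U\setminus N[b]$, and that these neighbors are distinct for distinct $u$. The set $U\setminus N[b]$ has $r-1$ vertices, so a component $Z$ of it satisfies $|N_U(Z)|\ge h$. If $h\ge2$, take distinct $u,u'\in N_U(Z)\subseteq N_U(b)$, and join their neighbors in $Z$ by a shortest path in $Z$. Together with $u$ and $u'$, and with $b$ if $u$ and $u'$ are nonadjacent, this path forms a hole. Hence $h=1$. Every connected proper subset of $U$ containing $b$ now has exactly one neighbor in $U$, so $G[U]$ is a path starting at $b$.
\end{proof}

\begin{theorem}\label{CM main}
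Let $t\ge3$, and let $G$ be a connected chordal graph with at least $t$ vertices. Then $J_t(G)$ is Cohen-Macaulay if and only if either every $t$-subset of $V(G)$ is connected or $G$ is $t$-whiskered. It is Gorenstein if and only if $|V(G)|=t$.
\end{theorem}
\begin{proof}
Since $\rho=1$, Theorem \ref{pd main} shows that $J_t(G)$ is Cohen-Macaulay exactly when it is unmixed. It is unmixed if $V$ is $t$-complete, and also if $G$ is $t$-whiskered, by Lemma \ref{whiskered pure}.

For the converse we use induction on $|V|$. Suppose that all facets have size $d$ and that $V$ is not $t$-complete, so $d>r$. The link of a connected $r$-set $C$ is $\Ind_t(G\setminus N[C])$. Hence
\begin{equation}\label{link}
J_t(G\setminus N[C])\text{ is unmixed and }\alpha(V\setminus N[C])=d-r>0.
\end{equation}
In particular, there is a connected set $X$ such that $Y=V\setminus N[X]$ contains a connected $r$-set. Choose $X$ maximal with this property, and put $S=N(X)\ne\emptyset$. By maximality,
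\begin{equation}\label{small}
\text{for every $s\in S$, all components of $Y\setminus N(s)$ have fewer than $r$ vertices.}
\end{equation}
Fix a component $Y_0$ of $Y$ with at least $r$ vertices. Each vertex of $S$ has neighbors in both $X$ and $Y_0$, so $S$ is a clique by chordality. By Dirac's theorem applied to $G[Y_0\cup S]$, some $x\in Y_0$ is simplicial in $G$. Choose a connected $r$-set $C$ with $x\in C\subseteq Y_0$, and put $Y'=Y\setminus N[C]$. By \eqref{small} we have $S\subseteq N(C)$. Hence $V\setminus N[C]=X\cup Y'$ and $d=r+\alpha(X)+\alpha(Y')$.

\medskip
\noindent\textbf{Claim 1:} Every component $Z$ of $X\cup Y'$ has at least $t$ vertices, and $\alpha(Z\setminus N(y))=\alpha(Z)$ for all $y\in N(C)$.

\smallskip
Since $x$ is simplicial and $r\ge2$, the set $C-x$ is connected and $N[C-x]=N[C]$. So $C-x+y$ is a connected $r$-set with closed neighborhood $N[C]\cup N[y]$. Comparing \eqref{link} for $C$ and for $C-x+y$ gives the equality. As $G$ is connected, some $y\in N(C)$ has a neighbor in $Z$. Thus $\alpha(Z)<|Z|$, which forces $|Z|\ge t$. This proves Claim 1.

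\smallskip
By induction, $X$ and each component of $Y'$ is $t$-complete or $t$-whiskered. Its \emph{parts} are the set itself in the first case, and its whiskers otherwise. A largest face in such a component has exactly $r$ vertices in each part.

Let $s\in S$, let $E$ be a connected $r$-set with $E\cap S=\{s\}$, and let $F$ be a facet containing $E$. Then $F$ avoids $N(E)$, so $F\cap S=\{s\}$. Replacing $F\cap X$ by a largest face in $X\setminus N(s)$ gives another face, of size at most $d=|F|$. By Claim 1, it follows that
\begin{equation}\label{full}
|F\cap X|=\alpha(X),\quad\text{and so}\quad|F\cap U|=r\text{ for every part $U$ of $X$.}
\end{equation}

\medskip
\noindent\textbf{Claim 2:} $Y'=\emptyset$, and $G[Y+s]$ is a $t$-whisker with ends $s$ and $x$ for every $s\in S$.

\smallskip
Let $B\subseteq Y+s$ be connected, with $s\in B$ and $|B|\le r$. Extend $B$ by vertices of $X$ to a connected $r$-set $E$, and take a facet $F\supseteq E$. By \eqref{small} and the maximality of $F$, we have $F\cap Y=Y\setminus N(B)$. Then \eqref{full} gives
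\begin{equation}\label{count}
|Y\setminus N(B)|=d-\alpha(X)-1=r-1+\alpha(Y').
\end{equation}
Comparing $B=\{s\}$ with $B=\{s,z\}$ shows that each $z\in N_Y(s)$ has exactly one neighbor in $Y\setminus N(s)$.

Suppose that $U$ is a part of a component of $Y'$. By Claim 1, $U\setminus N(s)$ contains an $r$-set $T$. By \eqref{small}, $T$ is disconnected and $U$ contains a neighbor $z$ of $s$. Since $U$ is $t$-complete, $T+z$ is connected. So $z$ has two neighbors in $T$, a contradiction. Thus $Y'=\emptyset$ and $d=r+\alpha(X)$.

The union of a face in $Y+s$ and a face in $X\setminus N(s)$ is a face. Hence $\alpha(Y+s)\le r$, and $Y+s$ is $t$-complete. By \eqref{count} and Lemma \ref{recognize}, it induces a $t$-whisker with end $s$. The other end is $x$, because $x$ is simplicial. This proves Claim 2.

\medskip
\noindent\textbf{Claim 3:} If a vertex $c$ in a part $U$ of $X$ has a neighbor $s\in S$, then $G[U]$ is a $t$-whisker with end $c$, and no other vertex of $U$ has a neighbor outside $U$.

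\smallskip
Let $A\subseteq U$ be connected, with $c\in A$ and $|A|\le r-1$. Extend $A+s$ by vertices of $Y$ to a connected $r$-set $E$. A facet containing $E$ avoids $N_U(A)$, so \eqref{full} gives $|U\setminus N(A)|\ge r$. By Lemma \ref{recognize}, $G[U]$ is a $t$-whisker with end $c$. This applies to every vertex of $U$ with a neighbor in $S$, so only the ends of $U$ can have neighbors outside $U$.

Let $b$ be the other end, and let $P$ be an induced path from $b$ to $c$ in $U$. If $b$ had a neighbor in the clique $S$, then $P$ and one or two vertices of $S$ would form a hole. Suppose that $b$ has a neighbor $b'$ in another part $U'$ of $X$. Then $b$ and $b'$ are roots, and the only edges between $U$ and $U'+s$ are $bb'$ and $cs$. The vertex $s$ has no neighbor in $U'$, since otherwise $P$ and a shortest path from $s$ to $b'$ in $U'+s$ would form a hole.

Now take $E$ as above with $A=\{c\}$, and a connected $r$-set $C'\subseteq U'$ containing $b'$. The sets $E$ and $C'$ are separated, so their union is a face. A facet containing it avoids both $N_U(c)$ and $b$, and so has at most $r-1$ vertices in $U$. This contradicts \eqref{full} and proves Claim 3.

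\smallskip
By Claim 3, every part of $X$ is a $t$-whisker in which only one vertex, an end, has neighbors outside the part. Choosing $r$ other vertices in each part gives a face $F_0\subseteq X$ of size $\alpha(X)$ with no neighbor in $S$. By Claim 2, the set $N_Y(s)$ does not depend on $s\in S$: it is $Y-x$ if $t=3$, and it consists of the end of the path $G[Y]$ opposite to $x$ if $t\geq4$. If $S$ contained distinct vertices $s$ and $s'$, then
\[
F_0\cup\{s,s'\}\cup(Y\setminus N(s))
\]
would be a face of size $\alpha(X)+2+(r-1)=d+1$. Hence $S=\{s\}$. The parts of $X$, together with $Y+s$, show that $G$ is $t$-whiskered.

It remains to treat the Gorenstein property. If $|V|=t$, then $J_t(G)$ is principal. Conversely, suppose that $R/J_t(G)$ is Gorenstein. Every vertex lies in a connected $t$-set, so $\Ind_t(G)$ is not a cone. By \cite[Section 5.6]{BH}, every link then has the homology of a sphere of its dimension. If $V$ is $t$-complete, the link of a $(t-2)$-set consists of $|V|-t+2$ points, so $|V|=t$. Otherwise $G$ has whiskers $U$ and $U'$ with adjacent roots $b$ and $b'$. Choose a connected $r$-set $E\subseteq U+b'$ containing $b'$. The $r-1$ vertices of $U'\setminus N[b']$ lie in every facet containing $E$. So the link of $E$ is a cone, a contradiction.
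\end{proof}

In particular, the ideal $J_t(G)$ of a chordal graph is Gorenstein if and only if it is a complete intersection. This answers the question at the end of \cite[Section 4]{DRS}.

\section{Concluding Remarks}\label{sec remarks}

Part of the method applies to any $t$-uniform hypergraph $\mathcal H$ with at least one edge. Let $L(A)$ have as basis the components of the induced subhypergraph on $A$ that contain an edge. The proofs of Proposition \ref{powers}, Lemma \ref{resolution} and the upper bound in Theorem \ref{betti main}, with $L$ in place of $L_t$, give
\[
\reg(R/I(\mathcal H))\le(\reg(L)-1)\,\nu(\mathcal H),
\]
where $\nu(\mathcal H)$ is the induced matching number. So $\reg(R/I(\mathcal H))=(t-1)\nu(\mathcal H)$ whenever the single module $L$ has a linear resolution.

It is asked in \cite[Section 5]{DRS} whether the $t$-path ideals of co-chordal graphs have linear resolutions. They need not.

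\begin{example}
Take a clique $\{v_1,\dots,v_6\}$ and attach a leaf to each of $v_1$ and $v_6$. For each $ij\in\{12,23,34,45,56,24,35\}$, add a vertex $s_{ij}$ adjacent only to $v_i$ and $v_j$. This graph is split, hence co-chordal. A path on $13$ vertices must alternate between the independent set and the clique, starting and ending in the independent set. Up to reversal, it visits the clique in the order $123456$ or $124356$, and its ends are the two leaves. So the $13$-path ideal is a monomial multiple of $\langle s_{23}s_{45},\,s_{24}s_{35}\rangle$, and its resolution is not linear.
\end{example}

Corollary \ref{estimates} describes the classes of bounded degree on which $\rho$ is bounded. Without a degree bound, excluding long holes is not enough, as gap-free graphs show.

\begin{question}
On which classes of graphs closed under induced subgraphs is $\rho$ bounded?
\end{question}

Theorem \ref{pd main} makes the Cohen-Macaulay property combinatorial for all $t>\rho(G)$, but our explicit classification uses chordality.

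\begin{question}
What is the structure of the graphs $G$ with $\rho(G)<t$ for which $J_t(G)$ is unmixed?
\end{question}

\end{document}
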